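\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{I\!\!I}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Coarse extrinsic curvature bounds\\ characterize submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

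\begin{abstract}
The coarse extrinsic curvature of Arnaudon, Li and Petko can be defined for every closed subset of $\R^n$. We prove that it is locally bounded below if and only if the set is a $C^{1,1}$ submanifold. No dimension, measure, rectifiability or flatness is assumed, and a small scale-invariant lower bound already suffices. A lower bound controls the whole second fundamental form, with a constant attained by round spheres, and it passes to Hausdorff limits. It is therefore a synthetic notion of bounded extrinsic curvature. As an application, a convergent sequence of point clouds has a $C^{1,1}$ submanifold as its limit exactly when its coarse curvatures, computed from the points alone, are uniformly bounded below down to scales tending to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

A synthetic curvature bound should have three properties. It should make sense on spaces that are not known to be smooth, it should survive weak limits, and it should force geometric structure. Optimal transport provides such bounds for the Ricci curvature \cite{LV,Sturm}, and Ollivier's coarse curvature \cite{Ollivier} does so in a form that can be evaluated on finite data.

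Arnaudon, Li and Petko \cite{ALP} proposed an extrinsic counterpart of Ollivier's construction. To a point $x$ of a smooth submanifold of dimension $m$ and codimension $k$ they attach the uniform measure $\mu_x^{\sigma,\eps}$ on the normal tube of width $\sigma$ over the ball of radius $\eps$ about $x$. Let $y$ lie at distance $\delta\ge4(\sigma\vee\eps)$ from $x$ in a direction $e_1$, and suppose that $\II(e_1,e)=0$ for all tangent vectors $e\perp e_1$. They show that
\begin{equation}\label{ALPformula}
1-\frac{W_1(\mu_x^{\sigma,\eps},\mu_y^{\sigma,\eps})}{|x-y|}
=\Big(\frac{\eps^2}{2(m+2)}-\frac{\sigma^2}{k+2}\Big)\ip{\II(e_1,e_1)}{H}+O(\delta^3),
\end{equation}
where $\II$ is the second fundamental form and $H$ is its trace. Their motivations are the lack of a synthetic extrinsic curvature and the needs of manifold learning. Both call for a converse. Formula \eqref{ALPformula} starts from a smooth submanifold, and the estimator for point clouds in \cite{ALP} uses the projection onto that submanifold. What does a bound on the left side of \eqref{ALPformula} say about a set of which nothing else is known?

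We answer this question in full: the set is a submanifold with bounded second fundamental form. A bound from below is enough, and nothing else is required.

There are several other ways to recognise submanifolds among rough sets. Closest in spirit is the theorem of Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM}, which characterizes $W^{2,p}$ submanifolds by integrability of global Menger or tangent-point curvatures. There the dimension is prescribed, and the set is assumed to satisfy a lower Ahlfors bound and a condition on the size of its holes. Lytchak \cite{Lytchak} shows that a set of positive reach, in the sense of Federer \cite{Federer}, is a $C^{1,1}$ submanifold when its tangent cones are linear spaces. Convexity and positive reach can themselves be characterized by exact Steiner formulae \cite{HHL,HS,Scholtes}. The bound considered here is an inequality that involves no dimension, and it holds uniformly on some sequences of sets whose reach tends to zero.

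Weak notions of extrinsic curvature have also been based on arc-chord comparison \cite{AB}, on barriers \cite{White}, and on Laplacians and level sets in spaces with Ricci curvature bounded below \cite{Ketterer,MS,GV}. These notions allow boundary points or singularities. On the statistical side, the consistency theorems for Ollivier's curvature \cite{HLTK,GTW} assume that the data come from a manifold, while the test of the manifold hypothesis in \cite{FMN} searches over manifolds of prescribed dimension, volume and reach.

\subsection*{Main Results}

Let $n\ge2$ and let $X\subset\R^n$ be closed and non-empty. Write $d$ for the distance to $X$ and $\pi(z)$ for a nearest point of $X$ to $z$, which is unique for almost every $z$. For $x\in X$, let $\mu_x^{\sigma,\eps}$ be the uniform probability measure on
\[
\{z\in\R^n:\ d(z)<\sigma,\ |\pi(z)-x|<\eps\}.
\]
This set contains a ball about $x$, so the measure is always defined. For distinct $x,y\in X$ put
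\[
\kappa_{\sigma,\eps}(x,y)=1-\frac{W_1(\mu_x^{\sigma,\eps},\mu_y^{\sigma,\eps})}{|x-y|},
\qquad
\kappa_\sigma(x,y)=\limsup_{\eps\to0}\kappa_{\sigma,\eps}(x,y).
\]
This is the definition of \cite{ALP}, with Euclidean balls in place of geodesic balls, since $X$ need not contain any curves. We keep their range of scales, $\sigma\vee\eps\le|x-y|/4$.

Submanifolds are embedded and have no boundary. Their components may have any dimensions between $0$ and $n$. Set
\[
\eta=\frac1{144\,(n+2)^3}.
\]

\begin{theorem}[Regularity]\label{main}
Let $X\subset\R^n$ be closed and $x_0\in X$. The following are equivalent, where each inequality is required for all distinct $x,y\in X$ in some neighbourhood of $x_0$ and all $0<\sigma,\eps\le|x-y|/4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa_\sigma(x,y)\ge-\eta\,\sigma^2/|x-y|^2$.
\item $\kappa_{\sigma,\eps}(x,y)\ge-K(\sigma^2+\eps^2)$ for some constant $K$.
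\item $|\kappa_{\sigma,\eps}(x,y)|\le K(\sigma^2+\eps^2)$ for some constant $K$.
\item $X$ is a $C^{1,1}$ submanifold in a neighbourhood of $x_0$.
\end{enumerate}
\end{theorem}

Condition (a) is invariant under dilations and is much weaker in appearance than (b). The theorem therefore exhibits a gap: near a given point the curvature is either of order $\sigma^2$, or it falls below $-\eta\sigma^2/|x-y|^2$ at arbitrarily small scales. Some smallness is needed in (a). The union of two perpendicular hyperplanes satisfies $-\sigma^2/(3|x-y|^2)\le\kappa_\sigma\le0$, which also shows that an upper bound on $\kappa_\sigma$ gives no regularity.

\begin{definition}
Let $K,s\ge0$. The set $X$ satisfies $\CE(K)$ \emph{at resolution $s$} if
\[
\kappa_{\sigma,\eps}(x,y)\ge-K(\sigma^2+\eps^2)\qquad\text{whenever }x,y\in X\text{ and }s<\sigma,\eps\le|x-y|/4 .
\]
When $s=0$ we simply say that $X$ satisfies $\CE(K)$.
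\end{definition}

The next theorem identifies what $K$ measures. Let $\II^\circ$ be the trace-free part of $\II$, and use the Hilbert--Schmidt norm.

\begin{theorem}[Curvature bound]\label{sharp}
A closed set satisfying $\CE(K)$ is a $C^{1,1}$ submanifold. On each component of dimension $m\ge1$ and codimension $k\ge1$,
\begin{equation}\label{sharpbound}
|H|^2+\frac{m}{2(m+2)}\,|\II^\circ|^2\le m(k+2)K\qquad\text{almost everywhere.}
\end{equation}
Equality is attained by round hyperspheres. Conversely, a closed submanifold of reach at least $R$ satisfies $\CE(C_n/R^2)$, where $C_n$ depends only on $n$.
\end{theorem}

\begin{theorem}[Stability]\label{stability}
Let the compact sets $X^j$ converge to the compact set $X$ in the Hausdorff distance.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X^j$ satisfies $\CE(K)$ at resolution $s_j\to0$, then $X$ satisfies $\CE(K)$. In particular $X$ is a $C^{1,1}$ submanifold obeying \eqref{sharpbound}.
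\item If $X$ is a $C^{1,1}$ submanifold, then there are $K$ and $s_j\to0$ such that $X^j$ satisfies $\CE(K)$ at resolution $s_j$.
\item If every $X^j$ satisfies $\CE(K)$, and all components of $X$ and of the $X^j$ have the same dimension $m\ge1$, then $\inf_j\operatorname{reach}(X^j)>0$.
\end{enumerate}
\end{theorem}

Thus the compact subsets of a fixed ball that satisfy $\CE(K)$ form a compact family of submanifolds. Within this family the dimension can rise in the limit: the vertex sets of the regular polygons inscribed in the unit circle all satisfy $\CE(1)$. Parts (i) and (ii) apply to arbitrary finite sets $X^j$, with no sampling model. A version for a single point cloud is given in Corollary \ref{cloud}.

\subsubsection*{Discussion}

The implication (a)$\Rightarrow$(d) is the heart of the paper. As $\eps\to0$, the test measures concentrate on the Voronoi cell of $x$, the convex set of points that have $x$ as a nearest point. A lower curvature bound controls the sum of two terms. The first compares the barycentres of the measures on two cells and has no sign. The second is non-negative and compares their shapes. The difficulty is that the first term can be far larger than the second, so it has to be controlled before anything can be said about shapes.

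Two facts valid for every closed set give this control. The barycentres nearly cancel on average, by an integration by parts. Moreover, the preimage under $\pi$ of any ball is star-shaped about the centre of that ball, which gives a one-sided bound on the barycentre in the direction of any normal. Together these show that every normal of $X$ is two-sided. The shape term then shows that nearby Voronoi cells have the same dimension and contain discs of a uniform radius. Invariance of domain rules out holes and extra sheets.

Some ingredients have predecessors. The image of Lebesgue measure under $\pi$ is the boundary measure of \cite{CCM}, where its stability under Hausdorff convergence is proved; see also \cite{HLW}. Second moments of Voronoi cells are used for geometric inference in \cite{MOG}. The idea that balanced centres of mass force flatness appears, for measures, in \cite{MP}.

The ambient space is Euclidean throughout, as in the main theorems of \cite{ALP}. We do not claim that the value of $\eta$ is optimal.

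Section \ref{prelim} develops the measures on Voronoi cells. Section \ref{examples} treats examples and submanifolds, and proves (d)$\Rightarrow$(c). Section \ref{general} completes the proof of Theorem \ref{main}. Theorems \ref{sharp} and \ref{stability} are proved in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\B$ for the closed unit ball. A linear subspace and the orthogonal projection onto it are denoted by the same letter.

\subsection{Fibre measures}

Fix a Borel choice of $\pi$. Almost everywhere $\nabla(d^2/2)(z)=z-\pi(z)$. The Voronoi cell of $x\in X$, translated to the origin, is
\[
V_x=\{w:\ d(x+w)=|w|\}=\{w:\ 2\ip{w}{y-x}\le|y-x|^2\ \text{for all }y\in X\}.
\]
It is closed and convex and contains $0$, and the set $\{(x,w):x\in X,\ w\in V_x\}$ is closed. If $w\in tV_x$ with $0\le t<1$, then $x$ is the only nearest point of $x+w$. In that case all nearest points of $z$ tend to $x$ as $z\to x+w$.

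For a Borel set $E$ put
\[
X_\sigma=\{d<\sigma\},\qquad X_\sigma(E)=X_\sigma\cap\pi^{-1}(E),\qquad \nu_\sigma(E)=\vol(X_\sigma(E)).
\]
Since $|\pi(z)-x|\le2|z-x|$ for $x\in X$,
\begin{equation}\label{lowervol}
\nu_\sigma(B_\eps(x))\ge\vol\big(B_{\sigma\wedge(\eps/2)}\big).
\end{equation}
If $0<\nu_\sigma(E)<\infty$, let $\lambda^\sigma_E$ be the law of $(z-\pi(z))/\sigma$ when $z$ is uniform on $X_\sigma(E)$. It is a probability measure on $\B$.

\begin{definition}
A \emph{fibre measure} at $x\in X$ and scale $\sigma$ is a weak limit of measures $\lambda^\sigma_{E_j}$ with $\sup_{y\in X\cap E_j}|y-x|\to0$. The set of these limits is $\Lambda_\sigma(x)$.
\end{definition}

We write $x+\sigma\lambda$ for the image of $\lambda$ under $v\mapsto x+\sigma v$.

\begin{lemma}\label{fibre}
Fix $\sigma>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda_\sigma(x)$ is non-empty. If $x_j\to x$, $\lambda_j\in\Lambda_\sigma(x_j)$ and $\lambda_j\to\lambda$, then $\lambda\in\Lambda_\sigma(x)$.
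\item Every $\lambda\in\Lambda_\sigma(x)$ is supported in $\B\cap\sigma^{-1}V_x$ and satisfies $\lambda(\frac12\B)\ge2^{-n}$.
\item For $\nu_\sigma$-almost every $x$ the limit $\lambda^\sigma_x=\lim_{\eps\to0}\lambda^\sigma_{B_\eps(x)}$ exists, so that $\mu_x^{\sigma,\eps}\to x+\sigma\lambda_x^\sigma$. The uniform measure on $X_\sigma(E)$ is the $\nu_\sigma$-average of $x+\sigma\lambda^\sigma_x$ over $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from compactness and a diagonal argument. Part (iii) is the disintegration of Lebesgue measure along $\pi$, combined with the Lebesgue--Besicovitch differentiation theorem. The statement about supports holds because the graph of $x\mapsto V_x$ is closed.

The last inequality in (ii) is a case of Kneser's inequality \cite{Kneser}. Indeed, $\ip{\pi(z)-\pi(z')}{z-z'}\ge0$, so the map $z\mapsto(z+\pi(z))/2$ has a $2$-Lipschitz inverse. It sends $X_\sigma(E)$ into $X_{\sigma/2}(E)$. Hence $\nu_\sigma(E)\le2^n\nu_{\sigma/2}(E)$, and we pass to the limit.
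\end{proof}

\subsection{The two-point inequality}

For a probability measure $\lambda$ on $\B$, considered at scale $\sigma$, define
\[
\bar\lambda=\int v\,d\lambda,\qquad \beta(\lambda)=\frac{\bar\lambda}{\sigma},\qquad s_\lambda(\xi)=\Big(\int\ip v\xi^2\,d\lambda\Big)^{1/2}.
\]
We call $\beta(\lambda)$ the \emph{drift}. Let $D_\xi(\lambda,\lambda')$ be the $W_2$ distance between the images of $\lambda$ and $\lambda'$ under $v\mapsto\ip v\xi$. It satisfies the triangle inequality, it is $2$-Lipschitz in $\xi$, and
\begin{equation}\label{dominate}
|\ip{\bar\lambda-\bar\lambda'}{\xi}|\le D_\xi(\lambda,\lambda'),\qquad |s_\lambda(\xi)-s_{\lambda'}(\xi)|\le D_\xi(\lambda,\lambda').
\end{equation}

\begin{lemma}\label{twopoint}
Let $O$ be open and $L\ge0$. Suppose that
\begin{equation}\label{hyp}
\kappa_\sigma(x,y)\ge-\frac{L\sigma^2}{|x-y|^2}\qquad\text{for }x,y\in X\cap O\text{ and }0<\sigma\le|x-y|/4.
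\end{equation}
Let $x,y\in X\cap O$, $\delta=|x-y|>4\sigma$, $\lambda\in\Lambda_\sigma(x)$ and $\lambda'\in\Lambda_\sigma(y)$. Then
\begin{equation}\label{W1bound}
W_1(x+\sigma\lambda,\ y+\sigma\lambda')\le\delta+L\sigma^2/\delta .
\end{equation}
For any probability measures $\lambda,\lambda'$ on $\B$, inequality \eqref{W1bound} implies
\begin{equation}\label{key}
\ip{\beta(\lambda')-\beta(\lambda)}{y-x}+\frac{\delta}{2\delta+4\sigma}\sum_iD_{\xi_i}(\lambda,\lambda')^2\le L
\end{equation}
for every orthonormal family $(\xi_i)$, possibly empty, that is perpendicular to $y-x$.
\end{lemma}

\begin{proof}
By Lemma \ref{fibre}(iii), inequality \eqref{W1bound} holds for $\lambda^\sigma_{x'}$ and $\lambda^\sigma_{y'}$, for almost all $x'$ near $x$ and $y'$ near $y$, with $|x'-y'|$ in place of $\delta$. Average over the sets that define $\lambda$ and $\lambda'$, use the joint convexity of $W_1$, and pass to the limit. This gives \eqref{W1bound}.

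Let $(v,v')$ be a coupling of $\lambda$ and $\lambda'$ that is optimal for the left side of \eqref{W1bound}. Put $e=(y-x)/\delta$ and $h=\sigma(v'-v)$. As $|h|\le2\sigma<\delta$,
\[
|\delta e+h|-\delta-\ip he=\frac{|h|^2-\ip he^2}{|\delta e+h|+\delta+\ip he}\ge\frac{\sum_i\ip h{\xi_i}^2}{2\delta+4\sigma}.
\]
Take expectations and multiply by $\delta/\sigma^2$.
\end{proof}

\subsection{Directed measures}

\begin{definition}
A measure $\lambda\in\Lambda_\sigma(x)$ is \emph{directed by} $w\in\R^n$ if
\begin{equation}\label{directed}
\int\ip{\nabla\phi}{w}\,d\lambda\le\sigma\int\big(n\phi+\ip{\nabla\phi}{v}\big)\,d\lambda
\end{equation}
for every $\phi(v)=(1-|v|^2)g(v)$ with $g\in C^1(\R^n)$ positive on $\B$.
\end{definition}

The choice $g=1$ gives a bound that is independent of the scale:
\begin{equation}\label{onesided}
\ip{\beta(\lambda)}{w}\ge-n/2 .
\end{equation}

\begin{lemma}\label{star}
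Suppose that $x$ is the only nearest point of $p=x+w$. Then every weak limit of $\lambda^\sigma_{B_r(p)}$ as $r\downarrow|w|$ lies in $\Lambda_\sigma(x)$ and is directed by $w$.
\end{lemma}

\begin{proof}
The sets $X\cap B_r(p)$ are relative neighbourhoods of $x$ that shrink to $x$, so the limits lie in $\Lambda_\sigma(x)$.

We claim that $\Omega=\pi^{-1}(B_r(p))$ is star-shaped about $p$. Take $p$ as the origin. Let $0<t<1$, $y=\pi(z)$ and $y'=\pi(tz)$. Then
\[
|y|^2-2\ip zy\le|y'|^2-2\ip z{y'},\qquad |y'|^2-2t\ip z{y'}\le|y|^2-2t\ip zy .
\]
Adding $t$ times the first inequality to the second gives $|y'|\le|y|$, which proves the claim.

We may assume that $g$ is non-negative with compact support. Put
\[
\psi(z)=\big(1-d(z)^2/\sigma^2\big)_+\,g\big((z-x)/\sigma\big).
\]
This function is non-negative and Lipschitz, with compact support. By the claim,
\[
t^n\int_\Omega\psi\big(p+t(z-p)\big)\,dz\le\int_\Omega\psi\,dz\qquad(0<t<1).
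\]
Differentiating at $t=1$, and noting that $\psi$ and $\nabla\psi$ vanish almost everywhere outside $X_\sigma$, we get
\[
\int_{X_\sigma(B_r(p))}\big(n\psi+\ip{\nabla\psi}{z-p}\big)\,dz\ge0 .
\]
Write $v=(z-\pi(z))/\sigma$. As $r\downarrow|w|$ we have, uniformly almost everywhere on the domain of integration,
\[
\psi=\phi(v)+o(1),\qquad \sigma\nabla\psi=\nabla\phi(v)+o(1),\qquad z-p=\sigma v-w+o(1).
\]
Dividing by the volume of the domain and passing to the limit gives \eqref{directed}.
\end{proof}

\section{Examples and submanifolds}\label{examples}

\subsection{Spheres and polygons}\label{spheres}

Let $X$ be either the sphere of radius $R$ in $\R^{m+1}$ or the vertex set of a regular polygon inscribed in the unit circle, centred at the origin. By symmetry the barycentre of $\mu_x^{\sigma,\eps}$ is $tx$, where $t$ does not depend on $x$. The reflection that exchanges $x$ and $y$ preserves $X$. If $\sigma\vee\eps\le|x-y|/4$, it moves every point in the support of $\mu_x^{\sigma,\eps}$ in the direction $y-x$. Its cost is then the distance between the barycentres, which is always a lower bound for $W_1$. Hence $\kappa_{\sigma,\eps}=1-|t|$.

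For the sphere put $a=\sigma/R$. Then
\[
|t|\le\frac1R\int|z|\,d\mu_x^{\sigma,\eps}=1+\frac{\int_{-a}^au(1+u)^m\,du}{\int_{-a}^a(1+u)^m\,du}\le1+\frac{ma^2}{3}.
\]
To see the last inequality, expand $(1+u)^m$. For even $j$, the term of index $j+1$ in the numerator is $\frac{m-j}{j+3}a^2$ times the term of index $j$ in the denominator. So the sphere satisfies $\CE(K)$ with $K=m/(3R^2)$. Since $|H|=m/R$ and $\II^\circ=0$, equality holds in \eqref{sharpbound}.

For the polygon, $\Lambda_\sigma(x)$ consists of a single measure $\lambda$. By Lemma \ref{star} it is directed by $-ux$ for all $0<u<1$, so $\ip{\beta(\lambda)}{x}\le1$ by \eqref{onesided}. The barycentre $x+\sigma^2\beta(\lambda)$ of $X_\sigma(\{x\})$ is a positive multiple of $x$, and thus has norm at most $1+\sigma^2$. The point $tx$ is an average of such barycentres. Every regular polygon therefore satisfies $\CE(1)$.

\subsection{Two hyperplanes}

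Let $X=\{z_1z_2=0\}$. As $\eps\to0$, the measure $\mu_x^{\sigma,\eps}$ converges to the law of $x+Uh_x$, with $U$ uniform on $[-1,1]$. Here $h_x$ is normal to the hyperplane containing $x$, and $|h_x|=\min(\sigma,|x_1|+|x_2|)$. Comparing barycentres gives $\kappa_\sigma\le0$.

Choose signs so that $\ip{h_x}{h_y}\ge0$, and couple the two measures through the same $U$. For a unit vector $e$ and any $h$,
\begin{equation}\label{taylor}
0\le|\delta e+h|-\delta-\ip he\le\frac{|h|^2}{2\delta}.
\end{equation}
As $\E|U(h_x-h_y)|^2\le2\sigma^2/3$, we obtain $\kappa_\sigma(x,y)\ge-\sigma^2/(3|x-y|^2)$.

\subsection{Submanifolds}

We recall some standard facts; see \cite{Federer,RZ}. A $C^{1,1}$ submanifold has locally positive reach. Suppose that its reach is at least $1$. Write $T_x$ and $N_x$ for the tangent and normal spaces, and $c,C$ for positive constants depending only on $n$. Then $|N_x(y-x)|\le|y-x|^2/2$ for all $x,y\in X$. Inside $B_c(x)$ the set $X$ is a graph over $T_x$, of a function that vanishes to first order at $x$ and has a $C$-Lipschitz derivative. In the coordinates $z=x'+u$, with $u\in N_{x'}$ and $|u|<1$, Lebesgue measure is
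\begin{equation}\label{tube}
\det(I-S_u)\,d\mathcal H^k(u)\,d\mathcal H^m(x').
\end{equation}
The shape operator $S_u$ is defined for almost every $x'$. It has norm at most $|u|$ and trace $\ip Hu$.

\begin{proposition}\label{converse}
If $X$ is a closed $C^{1,1}$ submanifold of reach at least $R$, then
\[
|\kappa_{\sigma,\eps}(x,y)|\le C_n(\sigma^2+\eps^2)/R^2\qquad\text{whenever }\sigma\vee\eps\le|x-y|/4 .
\]
The implication \textup{(d)}$\Rightarrow$\textup{(c)} of Theorem \ref{main} also holds.
\end{proposition}

\begin{proof}
Scale so that $R=1$, and put $s=\sigma\vee\eps$ and $\delta=|x-y|$. The measure $\mu_x^{\sigma,\eps}$ is supported in $\bar B_{2s}(x)$. Hence $|\kappa_{\sigma,\eps}|\le1$, for any closed set, and we may assume $s\le c$.

Let $Z_x=z-x$, where $z=x'+u$ has law $\mu_x^{\sigma,\eps}$. Let $\omega_x$ be uniform on $(T_x\cap B_\eps)\times(N_x\cap B_\sigma)$. We claim that
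\begin{equation}\label{model}
W_2(Z_x,\omega_x)\le Cs^2,\qquad |\E Z_x|\le Cs^2,\qquad |T_x\E Z_x|\le Cs^3 .
\end{equation}

The part of \eqref{tube} that is linear in $u$ integrates to zero. So the density of $T_x(x'-x)$ is proportional to $1+O(s^2)$, on a set that lies between the discs of radii $\eps(1-C\eps^2)$ and $\eps$. This law is within $O(s^2)$ in total variation of the uniform law on $T_x\cap B_\eps$. Its $W_2$ distance from that law is therefore $O(s^2)$, and its mean is $O(s^3)$. Also $N_x(x'-x)=O(s^2)$.

Given $x'$, the vector $u$ has density $1-\ip Hu+O(\sigma^2)$ with respect to the uniform law on $N_{x'}\cap B_\sigma$. We use a correction of the kind introduced in \cite{ALP}. The map $u\mapsto u-\frac12(\sigma^2-|u|^2)H$ is a diffeomorphism of this ball. It moves points by $O(\sigma^2)$, and it sends the uniform law to one with density $1-\ip Hu+O(\sigma^2)$. Thus the conditional law of $u$ is within $O(s^2)$ of the uniform law in $W_2$. Its mean is $O(s^2)$ and lies in $N_{x'}$, so the $T_x$-component of the mean is $O(s^3)$. Finally, a rotation taking $N_{x'}$ to $N_x$ moves $u$ by $O(s^2)$. These estimates give \eqref{model}.

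If $\delta\le c$, a rotation within $C\delta$ of the identity takes $\omega_x$ to $\omega_y$, so $W_2(Z_x,Z_y)\le Cs\delta$. For $\delta>c$ this bound is trivial. With $e=(y-x)/\delta$ we have $|N_xe|\le\delta/2$. Hence $|\ip{\E Z_x}{e}|\le Cs^2\delta$, and the same holds at $y$. Applying \eqref{taylor} to $h=Z_y-Z_x$ gives
\[
\big|W_1(\mu_x^{\sigma,\eps},\mu_y^{\sigma,\eps})-\delta\big|\le|\ip{\E Z_y-\E Z_x}{e}|+\frac{W_2(Z_x,Z_y)^2}{2\delta}\le Cs^2\delta .
\]
The argument only involves the part of $X$ within distance $C\delta$ of $x$, so it also proves the local statement.
\end{proof}

The same proof applies to the geodesic balls of \cite{ALP}, whose projections lie between the same two discs.

\section{General closed sets}\label{general}

Throughout this section $X$ is an arbitrary closed set that satisfies \eqref{hyp} on an open set $O$, with $L=\eta$. The size of $\eta$ plays no role until Section \ref{roundsec}.

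\subsection{Normals are two-sided}

We first record a simple fact. Points of $X\setminus O$ stay at a positive distance from a given $x\in X\cap O$, so
\begin{equation}\label{support}
\ip\xi{y-x}\le0\ \text{ for all }y\in X\cap O\quad\Longrightarrow\quad t\xi\in V_x\ \text{ for small }t>0 .
\end{equation}

\begin{lemma}\label{inward}
Let $x\in X\cap O$, $\sigma_j\to0$, $\lambda_j\in\Lambda_{\sigma_j}(x)$ and $\bar\lambda_j\to b$. Then $\ip b{y-x}\ge0$ for all $y\in X\cap O$.
\end{lemma}

\begin{proof}
Fix $y\neq x$, write $\sigma=\sigma_j$, and let $\chi(z)=\exp(-|z-y|/\sqrt\sigma)$. Integrating by parts,
\[
\Big|\int_{X_\sigma}(z-\pi(z))\chi\,dz\Big|=\frac12\Big|\int(\sigma^2-d^2)_+\nabla\chi\,dz\Big|\le\frac{\sigma^{3/2}}2\int_{X_\sigma}\chi\,dz .
\]
On $X_\sigma$ we have $\chi(\pi(z))=(1+O(\sqrt\sigma))\chi(z)$. So the probability measure $P_j$ proportional to $\chi\,\nu_\sigma$ satisfies
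\begin{equation}\label{cancel}
\int\bar\lambda^\sigma_{y'}\,dP_j(y')=O(\sqrt\sigma).
\end{equation}
The integral of $\chi$ over $B_\sigma(y)\subset X_\sigma$ is at least $c\sigma^n$. Its integral outside any fixed ball about $y$ is $o(\sigma^n)$. Hence $P_j$ converges weakly to the point mass at $y$.

By \eqref{key}, $\ip{\bar\lambda^\sigma_{y'}-\bar\lambda_j}{y'-x}\le\eta\sigma$ for almost every $y'$ in a fixed small ball about $y$. Integrate this over the ball against $P_j$. All means have norm at most $1$, so \eqref{cancel} gives $\ip{-b}{y-x}\le0$ in the limit.
\end{proof}

\begin{proposition}\label{twosided}
For every $x\in X\cap O$, the origin lies in the relative interior of $V_x$.
\end{proposition}

\begin{proof}
By the supporting hyperplane theorem, it suffices to show that a linear form $\ip\xi\cdot$ which is non-negative on $V_x$ vanishes on $V_x$. Let $w\in\frac12V_x$. By Lemma \ref{star} there are $\sigma_j\to0$ and $\lambda_j\in\Lambda_{\sigma_j}(x)$, directed by $w$, that converge to a measure $\ell$. By Lemma \ref{fibre}(ii), $\ip\xi v\ge0$ on the support of $\ell$, and $\int(1-|v|^2)\,d\ell>0$.

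By Lemma \ref{inward} and \eqref{support}, a positive multiple of $-\bar\ell$ lies in $V_x$. Hence $\ip\xi{\bar\ell}\le0$, and so $\ip\xi v=0$ on the support of $\ell$. Now use \eqref{directed} with $g(v)=e^{t\ip\xi v}$ and let $j\to\infty$:
\[
-2\ip{\bar\ell}{w}+t\ip\xi w\int(1-|v|^2)\,d\ell\le0\qquad\text{for all }t\in\R .
\]
This forces $\ip\xi w=0$.
\end{proof}

For $x\in X\cap O$, let $N_x$ be the linear span of $V_x$ and let $k_x=\dim N_x$. On a submanifold this agrees with the earlier notation. Choose $r_x>0$ with $N_x\cap\bar B_{2r_x}\subset V_x$. Then
\begin{equation}\label{flat}
|N_x(y-x)|\le\frac{|y-x|^2}{4r_x}\qquad\text{for all }y\in X.
\end{equation}
By Lemma \ref{star}, every $w\in N_x$ with $|w|\le r_x$ directs some element of $\Lambda_\sigma(x)$, for every $\sigma$. At this stage we know nothing about how $k_x$ and $r_x$ vary with $x$.

\subsection{Control of the drift}

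\begin{lemma}\label{drift}
Let $x\in X\cap O$. There are arbitrarily short vectors $w\in N_x$ for which the following holds, with constants $M,\rho>0$ depending on $x$ and $w$. If $y\in X\cap B_\rho(x)$, $|w'-w|<\rho$, $\sigma<\rho$, and $\lambda\in\Lambda_\sigma(y)$ satisfies $\ip{\beta(\lambda)}{w'}\ge-n/2$, then $|\beta(\lambda)|\le M$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the convex cone generated by $(X\cap O)-x$, and let $\Sigma$ be its linear span. For $E$ close to $x$ and $\sigma$ small, the reflection in the affine subspace $x+\Sigma$ preserves $X_\sigma(E)$ up to a null set and does not change nearest points. So $\beta(\lambda)\in\Sigma$ once $\rho$ is small. We may therefore assume $\Sigma\ne\{0\}$.

The subspace $N_x$ meets the relative interior of $\Gamma$. Otherwise the separation theorem would give a non-zero $\xi\perp N_x$ with $\ip\xi\cdot\le0$ on $\Gamma$, whereas $\xi\in N_x$ by \eqref{support}. Let $a$ be a point of the intersection, possibly $0$, and put $w=-ta$ for any $t>0$.

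Choose $y_1,\dots,y_p\in(X\cap O)\setminus\{x\}$ such that $a$ is interior, in $\Sigma$, to the cone generated by the vectors $y_i-x$. A non-zero $\beta\in\Sigma$ with $\ip\beta{y_i-x}\ge0$ for all $i$ then has $\ip\beta a>0$, that is, $\ip\beta w<0$. By compactness there is $c>0$ such that, for $y$ near $x$ and $w'$ near $w$,
\begin{equation}\label{positivespan}
\min\big\{\ip\beta{w'},\ip\beta{y_1-y},\dots,\ip\beta{y_p-y}\big\}\le-c|\beta|\qquad\text{for all }\beta\in\Sigma .
\end{equation}

Let $\lambda_i\in\Lambda_\sigma(y_i)$ be directed by $r_{y_i}N_{y_i}(y_i-y)/|y_i-y|$. Its drift lies in $N_{y_i}$. By \eqref{key} and \eqref{onesided},
\[
\ip{\beta(\lambda)}{y_i-y}\ge\ip{\beta(\lambda_i)}{y_i-y}-\eta\ge-\frac{n|y_i-y|}{2r_{y_i}}-\eta .
\]
For $\beta=\beta(\lambda)$, every entry of the minimum in \eqref{positivespan} is thus bounded below, uniformly in $y$, $w'$ and $\sigma$.
\end{proof}

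We call $w$ a \emph{controlling vector} at $x$ if it has the property in Lemma \ref{drift} and $|w|\le r_x$.

\begin{corollary}\label{control}
Let $w$ be a controlling vector at $x$. For $\sigma<\rho$, every element of $\Lambda_\sigma(x)$ directed by $w$ has drift of norm at most $M$. Moreover, there is a ball $U$ about $x+w$ such that, if $y$ is a nearest point of some $z\in U$ and $\sigma<\rho$, then $\Lambda_\sigma(y)$ contains a measure with drift of norm at most $M$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{onesided}. For the second, $y$ is close to $x$ when $U$ is small. Take a measure directed by $w'=(1-t)(z-y)$, with $t>0$ small.
\end{proof}

\subsection{Round fibre measures}\label{roundsec}

The uniform measure on the unit ball of $\R^k$ has mean zero and standard deviation $(k+2)^{-1/2}$ in every direction. This motivates the next definition.

\begin{definition}
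Let $N$ be a subspace of dimension $k$. A probability measure $\lambda$ on $N\cap\B$ is \emph{$\gamma$-round} if, for all unit vectors $\xi\in N$,
\[
|\ip{\bar\lambda}{\xi}|\le\gamma,\qquad |s_\lambda(\xi)-(k+2)^{-1/2}|\le\gamma .
\]
For $\lambda\in\Lambda_\sigma(x)$ we always take $N=N_x$.
\end{definition}

Put $p_x(\xi)=|N_x\xi|/\sqrt{k_x+2}$. If $\lambda\in\Lambda_\sigma(x)$ is $\gamma$-round, then
\begin{equation}\label{roundall}
|s_\lambda(\xi)-p_x(\xi)|\le\gamma\qquad\text{for all unit vectors }\xi\in\R^n .
\end{equation}

\begin{lemma}\label{round}
Let $x\in X\cap O$ and $\gamma>0$. If $w\in N_x$ and $\sigma>0$ are small enough, depending on $x$ and $\gamma$, then $\Lambda_\sigma(x)$ contains a $\gamma$-round measure directed by $w$.
\end{lemma}

\begin{proof}
Take $x=0$, and let $0<\tau<1/2$, $|w|\le\tau r_x$ and $\sigma\le\tau^2r_x$. Implicit constants depend only on $n$. For $h\in N_x$ with $|h|\le\tau r_x$, consider the ball
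\[
E_h(\eps)=\{y:\ |y|^2-2\ip hy<\eps^2\},
\]
which has centre $h$ and radius decreasing to $|h|$ as $\eps\to0$. By \eqref{flat},
\[
X\cap B_{\eps/\sqrt{1+\tau}}\ \subset\ X\cap E_h(\eps)\ \subset\ X\cap B_{\eps/\sqrt{1-\tau}} .
\]
Let $\theta=\sqrt{(1-\tau)/(1+\tau)}$. There is a sequence $\eps_j\to0$ with
\[
\nu_\sigma\big(B_{\eps_j/\sqrt{1+\tau}}\big)\ge\theta^{n+1}\nu_\sigma\big(B_{\eps_j/\sqrt{1-\tau}}\big).
\]
If there were none, iteration would give $\nu_\sigma(B_\eps)=O(\eps^{n+1})$, contrary to \eqref{lowervol}. Along this sequence, the measures $\lambda^\sigma_{E_h(\eps_j)}$ for different $h$ are within $O(\tau)$ of each other in total variation.

Let $\lambda$ be a subsequential limit for $h=w$. By Lemma \ref{star} it is directed by $w$. By the same lemma, for every $h$ as above it is within $O(\tau)$ in total variation of a measure directed by $h$.

Apply this with $h=\pm\tau r_x\xi$, where $\xi\in N_x$ is a unit vector. For $g=1$ and for $g=2+\ip v\xi$, inequality \eqref{directed} yields
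\[
\int\ip{\nabla\phi}{\xi}\,d\lambda=O\Big(\tau+\frac{\sigma}{\tau r_x}\Big)=O(\tau).
\]
The first choice gives $\ip{\bar\lambda}{\xi}=O(\tau)$. The second then gives
\[
2s_\lambda(\xi)^2=1-\int|v|^2\,d\lambda+O(\tau).
\]
Summing over an orthonormal basis of $N_x$, we find $\int|v|^2\,d\lambda=k_x/(k_x+2)+O(\tau)$. Hence $s_\lambda(\xi)^2=1/(k_x+2)+O(\tau)$, and it remains to take $\tau$ small.
\end{proof}

\begin{lemma}\label{compare}
Let $x,y\in X\cap O$, $0<\sigma\le|x-y|/5$, $\lambda\in\Lambda_\sigma(x)$ and $\lambda'\in\Lambda_\sigma(y)$. Suppose that
\[
\ip{\beta(\lambda)-\beta(\lambda')}{y-x}\le\eta/20 .
\]
Then $D_\xi(\lambda,\lambda')\le\sqrt{3\eta}$ for every unit vector $\xi\perp y-x$. The same bound holds for every unit vector $\xi\in N_x$, provided that $|y-x|$ is small enough in terms of $r_x$ and $n$.
\end{lemma}

\begin{proof}
For $\xi\perp y-x$, inequality \eqref{key} gives $D_\xi^2\le\frac{14}5\cdot\frac{21}{20}\eta=2.94\,\eta$. By \eqref{flat}, a unit vector of $N_x$ is within $O(|y-x|/r_x)$ of a unit vector perpendicular to $y-x$. Since $D_\xi$ is $2$-Lipschitz in $\xi$, the second statement follows.
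\end{proof}

Lemma \ref{round} produces one round measure at each small scale. We now show that at suitable scales all fibre measures are round. This stronger property can be passed on to nearby points.

\begin{proposition}\label{goodscale}
For every $x\in X\cap O$ there are arbitrarily small $\sigma$ such that every element of $\Lambda_\sigma(x)$ is $4\sqrt\eta$-round.
\end{proposition}

\begin{proof}
If $k_x=n$, then $x$ is isolated by \eqref{flat}. For small $\sigma$ the only fibre measure is then the uniform measure on $\B$.

Let $k_x<n$, and let $w$ be a controlling vector. Since $V_x$ has empty interior, there are points $z_i\to x+w$ outside $x+V_x$. The points $y_i=\pi(z_i)$ differ from $x$ and converge to $x$. Put $\sigma_i=|y_i-x|/5$. By Corollary \ref{control}, for large $i$ there is $\lambda_i\in\Lambda_{\sigma_i}(y_i)$ with $|\beta(\lambda_i)|\le M$.

An arbitrary $\lambda\in\Lambda_{\sigma_i}(x)$ has $\beta(\lambda)\in N_x$ and $|\beta(\lambda)|\le1/\sigma_i$. By \eqref{flat},
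\[
\ip{\beta(\lambda)-\beta(\lambda_i)}{y_i-x}\le\Big(\frac5{4r_x}+M\Big)|y_i-x|\longrightarrow0 .
\]
For large $i$, Lemma \ref{compare} thus applies to $\lambda_i$ and every $\lambda\in\Lambda_{\sigma_i}(x)$. So any two elements of $\Lambda_{\sigma_i}(x)$ satisfy $D_\xi\le2\sqrt{3\eta}<\frac72\sqrt\eta$ for all unit $\xi\in N_x$. One of them is $\frac12\sqrt\eta$-round by Lemma \ref{round}, and \eqref{dominate} finishes the proof.
\end{proof}

We call a scale $\sigma$ with this property \emph{good} for $x$.

\begin{lemma}\label{disc}
Let $N$ and $N_j$ be subspaces of the same dimension $k\ge1$. Let $\lambda_j$ be probability measures on $N_j\cap\B$ that converge to a $4\sqrt\eta$-round measure $\lambda$ on $N\cap\B$. Then $N_j\to N$. For large $j$, the convex hull of the support of $\lambda_j$ contains $N_j\cap\bar B_{c_0}$, where $c_0=1/(3(n+2))$.
\end{lemma}

\begin{proof}
Since $n\ge2$, the number $4\sqrt\eta=\frac13(n+2)^{-3/2}$ is at most $\frac1{12}(n+2)^{-1/2}$ and at most $\frac16(n+2)^{-1}$. For a unit vector $\xi\in N$ this gives
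\[
s_\lambda(\xi)^2-|\ip{\bar\lambda}{\xi}|\ge\Big(\frac{121}{144}-\frac16\Big)\frac1{n+2}>2c_0 .
\]
So the support of $\lambda$ spans $N$, and every limit point of $(N_j)$ contains $N$. Thus $N_j\to N$. For large $j$, the same strict inequality holds for $\lambda_j$ and all unit vectors $\xi\in N_j$.

Suppose that $t=\ip v\xi\le c_0$ on the support of $\lambda_j$, for such a $\xi$. Then $t^2+t\le c_0(1+t)\le2c_0$ there, and integrating gives a contradiction. The support function of the convex hull therefore exceeds $c_0$ on the unit sphere of $N_j$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (d)$\Rightarrow$(c) is Proposition \ref{converse}, and (c)$\Rightarrow$(b) is trivial. Condition (b) gives (a) on any sufficiently small neighbourhood $O$ with $K\operatorname{diam}(O)^2\le\eta$.

Assume (a), and write $x=x_0$ and $k=k_x$. If $k=n$, then $x$ is isolated and (d) holds with dimension $0$. Two cases remain.

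\medskip
\noindent\textbf{The case $1\le k\le n-1$.}

\smallskip
\noindent\emph{Step 1: nearby cells of dimension $k$ are uniformly large.}
Fix a good scale $\sigma_0$ for $x$, and put $r=c_0\sigma_0$. We claim that every $y\in X$ close enough to $x$ with $k_y=k$ satisfies
\begin{equation}\label{uniform}
N_y\cap\bar B_r\subset V_y,\qquad \|N_y-N_x\|\le\tfrac12 .
\end{equation}
Indeed, let $y_j\to x$ with $k_{y_j}=k$, and choose $\lambda_j\in\Lambda_{\sigma_0}(y_j)$. A subsequence converges to an element of $\Lambda_{\sigma_0}(x)$, which is $4\sqrt\eta$-round. The convex set $\sigma_0^{-1}V_{y_j}$ contains the support of $\lambda_j$. So Lemma \ref{disc} gives \eqref{uniform} for large $j$ along the subsequence, which proves the claim.

\smallskip
\noindent\emph{Step 2: an open set projects to points whose cells have dimension $k$.}
Choose a controlling vector $w$ at $x$ with $|w|<r$, short enough for Lemma \ref{round} to apply with $\gamma=\frac14\sqrt\eta$. Let $M$ and $U$ be as in Corollary \ref{control}. Shrink $U$ so that every nearest point $y$ of a point of $U$ lies in $O$, satisfies $2M|y-x|\le\eta/20$, and is close enough to $x$ for Step 1 and Lemma \ref{compare}. We claim that $k_y=k$ for all these $y$.

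Let $y\ne x$ be such a point, and take a very small scale $\sigma$ that is good for $y$. There is a $\frac14\sqrt\eta$-round measure $\lambda\in\Lambda_\sigma(x)$ directed by $w$, and it has $|\beta(\lambda)|\le M$. There is also $\lambda'\in\Lambda_\sigma(y)$ with $|\beta(\lambda')|\le M$, and it is $4\sqrt\eta$-round. For a unit vector $\xi\in N_x$, Lemma \ref{compare}, \eqref{dominate} and \eqref{roundall} give
\[
\frac{|N_y\xi|}{\sqrt{k_y+2}}\ge\frac1{\sqrt{k+2}}-\Big(\frac14+\sqrt3+4\Big)\sqrt\eta>\frac1{\sqrt{k+2}}-\frac1{2(n+2)^{3/2}}\ge\frac1{\sqrt{k+3}} .
\]
The last inequality uses $k+3\le n+2$. As $|N_y\xi|\le1$, we get $k_y\le k$. As the projection $N_y$ is injective on $N_x$, we get $k_y\ge k$.

\smallskip
\noindent\emph{Step 3: $X$ is a graph.}
Shrink $U$ again so that every nearest point $y$ of a point $z\in U$ satisfies $|z-y|<r$ and $|y-x|<r/4$. By Steps 1 and 2, \eqref{uniform} holds at $y$. Since $z-y\in N_y\cap B_r$, the point $y$ is the only nearest point of $z$. Hence $\pi$ is continuous on $U$.

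Put $T=N_x^\perp$. Let $y\in\pi(U)$, $y'\in X\cap B_{r/4}(x)$ and $h=y'-y$. By \eqref{uniform},
\begin{equation}\label{cone}
|N_yh|\le\frac{|h|^2}{2r},\qquad |N_xh|\le|N_yh|+\frac{|h|}2\le\frac34|h| .
\end{equation}
In particular $Th=0$ implies $y'=y$.

Consider the continuous map
\[
F:U\to\R^n,\qquad F(z)=T(\pi(z)-x)+N_x(z-\pi(z)).
\]
If $F(z)=F(z')$, then $\pi(z)=\pi(z')=y$ by the previous remark. Then $z-z'$ lies in $N_y$ and is perpendicular to $N_x$, so $z=z'$ by \eqref{uniform}. By invariance of domain, $F(U)$ is a neighbourhood of $F(x+w)=w$. Therefore $T(\pi(U)-x)$ contains a ball $\Delta\subset T$ about the origin.

It follows that $X\cap B_{r/4}(x)\cap(x+\Delta+N_x)$ is contained in $\pi(U)$ and is the graph of a function $f:\Delta\to N_x$. By \eqref{cone}, $f$ is Lipschitz. If $y$ is the point of the graph over $u\in\Delta$, then $N_y^\perp$ is the graph of a linear map $A_u:T\to N_x$, bounded uniformly in $u$. The first inequality in \eqref{cone} now gives, with $C$ independent of $u$ and $u'$,
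\[
|f(u')-f(u)-A_u(u'-u)|\le C|u'-u|^2\qquad(u,u'\in\Delta).
\]
Each component of $f$ is thus both semiconvex and semiconcave, and so $f\in C^{1,1}$.

\medskip
\noindent\textbf{The case $k=0$.}
We show that $x$ is an interior point of $X$. The only controlling vector is $w=0$. By Lemma \ref{drift} with $w'=0$, all fibre measures at points near $x$ and at small scales have drift of norm at most $M$. Apply Lemma \ref{compare} to the arbitrarily round measures of Lemma \ref{round}. For distinct $y,y'\in X$ near $x$ we obtain
\begin{equation}\label{pcompare}
|p_y(\xi)-p_{y'}(\xi)|\le\sqrt{3\eta}\qquad\text{for all unit }\xi\perp y-y' .
\end{equation}
Put $\alpha=\sqrt{3\eta(n+2)}<1/25$. Since $p_x=0$, for $y\neq x$ near $x$ this gives
\begin{equation}\label{radial}
|N_y\xi|\le\alpha\qquad\text{for all unit }\xi\perp y-x .
\end{equation}

Suppose that $x$ is not interior. Projecting points of $\R^n\setminus X$ near $x$, we find $y_j\to x$ in $X$ and unit vectors $\mathbf n_j\in N_{y_j}$. We may assume $\mathbf n_j\to\mathbf n$. Fix $y\ne x$ in $X$ near $x$ and a unit vector $\xi\perp y-x$. Choose unit vectors $\xi_j\perp y-y_j$ converging to $\xi$. By \eqref{pcompare},
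\[
|\ip{\mathbf n_j}{\xi_j}|\le\sqrt{n+2}\,\big(p_y(\xi_j)+\sqrt{3\eta}\big),
\]
and so $|\ip{\mathbf n}\xi|\le2\alpha$. Hence $y-x$ makes an angle with the line $\R\mathbf n$ whose sine is at most $2\alpha$.

As $n\ge2$, there is a unit vector $\zeta\perp\mathbf n$. Let $z=x+t\zeta$ with $t>0$ small, and let $y=\pi(z)$. Then $y\ne x$, because $V_x=\{0\}$. By the angle bound there is a unit vector $\xi\perp y-x$ with $\ip\zeta\xi\ge1/2$. Thus
\[
\ip{z-y}{\xi}=t\ip\zeta\xi\ge t/2 .
\]
But $z-y\in N_y$ and $|z-y|\le t$, so \eqref{radial} gives $\ip{z-y}\xi\le\alpha t$. This contradiction completes the proof.
\end{proof}

\section{Applications}\label{applications}

\subsection{Bounding the second fundamental form}

\begin{proof}[Proof of Theorem \ref{sharp}]
The set is a $C^{1,1}$ submanifold by Theorem \ref{main}. The equality case is in Section \ref{spheres}, and the converse is Proposition \ref{converse}. It remains to prove \eqref{sharpbound}.

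Let $G$ be the set of points of the given component at which $x\mapsto N_x$ is differentiable and which are Lebesgue points of $\II$. It has full measure. Let $x\in G$. By \eqref{tube}, for small $\sigma$ the limit $\lambda_x^\sigma$ exists and has density proportional to $\det(I-\sigma S_v)$ on $N_x\cap\B$. As $\sigma\to0$,
\[
\beta(\lambda_x^\sigma)\to-\frac{H_x}{k+2},\qquad s_{\lambda_x^\sigma}(\xi)\to\frac{|N_x\xi|}{\sqrt{k+2}} .
\]

The condition $\CE(K)$ implies \eqref{hyp} on every bounded open set $O$, with $L=K\operatorname{diam}(O)^2$. For $x,y\in G$ at distance $\delta>0$, shrinking $O$ to $\{x,y\}$ shows that \eqref{key} holds with $L=K\delta^2$. Letting $\sigma\to0$ gives
\begin{equation}\label{limitkey}
\ip{H_x-H_y}{y-x}+\frac12\sum_{i=2}^m|N_y\xi_i|^2\le(k+2)K\delta^2
\end{equation}
for orthonormal vectors $\xi_2,\dots,\xi_m\in T_x$ perpendicular to $y-x$.

Fix $x\in G$ and an orthonormal basis $(e_i)$ of $T_x$. Since $x$ is a Lebesgue point, we can let $y\to x$ within $G$ so that $(y-x)/\delta\to e_1$ and $H_y\to H_x$. Choose $\xi_i\to e_i$. Differentiability of the normal projection at $x$ gives
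\begin{gather*}
N_x(y-x)=\tfrac12\delta^2\II(e_1,e_1)+o(\delta^2),\qquad N_y(y-x)=-\tfrac12\delta^2\II(e_1,e_1)+o(\delta^2),\\
N_y\xi_i=-\delta\,\II(e_1,e_i)+o(\delta).
\end{gather*}
Substituting in \eqref{limitkey}, we find
\[
\ip{\II(e_1,e_1)}{H}+\frac12\sum_{i=2}^m|\II(e_1,e_i)|^2\le(k+2)K .
\]
Average over $e_1$ in the unit sphere of $T_x$. The averages of $\ip{\II(e_1,e_1)}H$, $\sum_{i=1}^m|\II(e_1,e_i)|^2$ and $|\II(e_1,e_1)|^2$ are, respectively,
\[
\frac{|H|^2}m,\qquad\frac{|\II|^2}m,\qquad\frac{|H|^2+2|\II|^2}{m(m+2)} .
\]
Since $|\II^\circ|^2=|\II|^2-|H|^2/m$, this is \eqref{sharpbound}.
\end{proof}

In particular, a connected closed set satisfying $\CE(0)$ is an affine subspace.

\subsection{Hausdorff limits and point clouds}

The next lemma is a qualitative form of the stability of projections in \cite{CCM}.

\begin{lemma}\label{continuity}
Let $X^j\to X$ be compact sets converging in the Hausdorff distance. Let $x_j\in X^j$, $x_j\to x$, $\sigma_j\to\sigma>0$ and $\eps_j\to\eps>0$. Suppose that $\{d=\sigma\}$ and $X_\sigma(\partial B_\eps(x))$ are null sets. Then the test measures $\mu_{x_j}^{\sigma_j,\eps_j}$ of $X^j$ converge in total variation to the test measure $\mu_x^{\sigma,\eps}$ of $X$.
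\end{lemma}

\begin{proof}
The distance functions converge uniformly. The projections converge at every point that has a unique nearest point in $X$. So the indicator functions of the uniformly bounded sets defining the test measures converge almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
(i) Fix distinct $x,y\in X$, and approximate them by points of $X^j$. Lemma \ref{continuity} applies at both points unless $\sigma$ or $\eps$ belongs to a countable set. So the inequality defining $\CE(K)$ holds in $X$ for all other $\sigma,\eps<|x-y|/4$. The sets defining the test measures are given by strict inequalities, so the remaining values follow by taking increasing limits. Now apply Theorem \ref{sharp}.

(ii) Let $X$ have reach at least $R$, where $0<R<\infty$, and put $K=(C_n+4)/R^2$. It suffices to show that, for each $s>0$, the sets $X^j$ eventually satisfy $\CE(K)$ at resolution $s$. Suppose not, and choose violating parameters $x_j,y_j,\sigma_j,\eps_j$ along a subsequence. Since $\kappa_{\sigma,\eps}\ge-1$ in our range of scales, we have $s<\sigma_j,\eps_j\le R/2$. We may assume that all four parameters converge.

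Spheres of radius at most $R/2$ centred on $X$ meet $X$ transversally. By \eqref{tube}, the null set conditions of Lemma \ref{continuity} are then satisfied. In the limit we get $\kappa_{\sigma,\eps}(x,y)\le-K(\sigma^2+\eps^2)$ in $X$, which contradicts Proposition \ref{converse}.

(iii) Each $X^j$ has positive reach. If the infimum is zero, then along a subsequence there are points $x_j\in X^j$, converging to some $x\in X$, such that the largest ball of $N_{x_j}$ about $0$ contained in the cell $V_{x_j}$ of $X^j$ has radius tending to zero.

Since $m\ge1$, we can choose $y\in X$ at an arbitrarily small distance $\delta>0$ from $x$. Put $\sigma=\delta/5$, and let $\lambda_j$ be a fibre measure of $X^j$ at $x_j$ and scale $\sigma$. After passing to a subsequence, $\lambda_j\to\lambda$, and $\lambda$ is supported in $\B\cap\sigma^{-1}V_x\subset N_x$. Let $\lambda'$ be a limit point of the measures $\lambda^\sigma_{B_\eps(y)}$ of $X$ as $\eps\to0$.

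Take $y_j\in X^j$ with $y_j\to y$. In $X^j$, average \eqref{W1bound} over the second point in $B_\eps(y_j)$. Let $j\to\infty$, using Lemma \ref{continuity}, and then let $\eps\to0$. This shows that \eqref{W1bound}, and hence \eqref{key}, holds for $\lambda$ and $\lambda'$ with $L=K\delta^2$.

In what follows, implicit constants depend only on $X$ and $K$. The drifts of $\lambda$ and $\lambda'$ are normal to $X$ at $x$ and $y$, and have norm at most $1/\sigma$. The first term of \eqref{key} is therefore $O(\delta)$. As in Lemma \ref{compare}, it follows that $D_\xi(\lambda,\lambda')=O(\sqrt\delta)$ for all unit $\xi\in N_x$. By \eqref{model}, $\lambda'$ is within $O(\delta)$ in $W_2$ of the uniform measure on $N_y\cap\B$, and $\|N_y-N_x\|=O(\delta)$.

Hence $\lambda$ is $4\sqrt\eta$-round, provided that $\delta$ was chosen small enough. The spaces $N_{x_j}$ and $N_x$ have the same dimension $n-m$, which is positive because $X$ is compact. Lemma \ref{disc} now shows that $V_{x_j}\supset N_{x_j}\cap\bar B_{c_0\sigma}$ for large $j$, a contradiction.
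\end{proof}

We end with a statement about a single data set. Every finite set is a submanifold of dimension zero, so closeness to a submanifold is only meaningful when measured against the reach of that submanifold. The next corollary allows any prescribed relation between the two.

\begin{corollary}\label{cloud}
Let $K\ge0$ and $R>0$, and let $\omega:(0,1]\to(0,\infty)$ be any function. There is $s>0$ with the following property. If a compact set $P\subset\bar B_R$ satisfies $\CE(K)$ at resolution $s$, then there are $\tau\in[s,1]$ and a compact $C^{1,1}$ submanifold $X$ such that
\begin{itemize}
\item $X$ has reach at least $\tau$ and obeys \eqref{sharpbound};
\item the Hausdorff distance between $P$ and $X$ is at most $\omega(\tau)$.
\end{itemize}
\end{corollary}

\begin{proof}
Otherwise there is a counterexample $P^j$ for each $s=1/j$. By Blaschke's selection theorem, a subsequence converges to a compact set $X$. By Theorem \ref{stability}(i), $X$ is a $C^{1,1}$ submanifold obeying \eqref{sharpbound}. Let $\tau=\min(1,\operatorname{reach}X)>0$. For large $j$, the pair $(X,\tau)$ satisfies the conclusion for $P^j$, a contradiction.
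\end{proof}

The hypothesis of Corollary \ref{cloud} involves only the Voronoi diagram of $P$, and the dimension of $X$ is part of the conclusion. The proof is by compactness and gives no explicit value of $s$.

\end{document}
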